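\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Caputo derivatives with variable kernels]{On well-posedness of fully nonlinear PDEs with variable Caputo time derivatives: the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comparison principles and unique existence of viscosity solutions are proved for degenerate second order equations whose Caputo time derivative has a kernel depending on time and space. Multi-term, distributed order and variable order derivatives are covered, with Dirichlet or Neumann conditions. For $\lambda(t,x)\partial_t^\alpha u+F=0$ with $F$ an Isaacs operator with Lipschitz coefficients, the optimal H\"older exponent of $\lambda$ in space is shown to be $\alpha/(2+\alpha)$. Under only the hypotheses on $F$ that suffice for constant $\lambda$, comparison may fail even for a polynomial $\lambda$.
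\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^d$. This paper deals with viscosity solutions of initial-boundary value problems for
\begin{equation}\label{e:main}
\D u+F(t,x,u,\nabla u,\nabla^2u)=0\quad\text{in }(0,T]\times\Omega,
\end{equation}
where $F$ is degenerate elliptic and
\begin{gather*}
\D u(t,x)=m(t,x)\partial_tu(t,x)+\int_0^\infty\delta_\tau u(t,x)\,k(t,x,\tau)\,d\tau,\\
\delta_\tau u(t,x):=u(t,x)-u((t-\tau)^+,x).
\end{gather*}
The Caputo derivative $\partial_t^\alpha$ of order $\alpha\in(0,1)$ corresponds to $m=0$ and $k=\alpha\tau^{-1-\alpha}/\Gamma(1-\alpha)$. The examples we have in mind are the multi-term, distributed order and variable order derivatives
\begin{equation}\label{e:models}
\sum_{i=1}^n\lambda_i(t,x)\partial_t^{\alpha_i},\qquad
\int_{(0,1]}\partial_t^\nu\,\pi_{t,x}(d\nu),\qquad
\partial_t^{\nu(t,x)}.
\end{equation}

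Viscosity solutions for $\D=\partial_t^\alpha$ go back to Allen \cite{A} and to Giga and Namba \cite{GN}. Namba \cite{N} proved comparison and existence theorems for second order equations in bounded domains, under a structure condition in $x$ and mere continuity of $F$ in $t$. Topp and Yangari \cite{TY} treated the whole space and nonlocal spatial operators; see \cite{dTQR} for a recent account. Namba observed that his proofs extend to finite sums with constant coefficients. He left two problems open: variable coefficients $\lambda_i(t,x)$, and distributed orders. Space-dependent orders have been studied for linear uniformly elliptic equations, for instance in \cite{KSY,VB}.

One may also view $\D$ as a L\'evy operator in the variable $(t,x)$. The general comparison theorems for such operators ask for Lipschitz dependence on the base point. This is imposed on the jump function in \cite{JK,BI}, and on the L\'evy measure in the work of Sayah \cite{S} and of Guillen, Mou and \'Swi\k{e}ch \cite{GMS}. The regularity assumptions can be traded for regularity of the solutions \cite{MS,GMS}, but \eqref{e:main} may be completely degenerate in $x$.

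We answer both of Namba's questions and determine how far below Lipschitz one can go. To describe the results, take the first operator in \eqref{e:models} with $\lambda_i\ge0$, $\lambda_n>0$ and highest order $\alpha=\alpha_n<1$.
\begin{enumerate}
\item Under Namba's hypotheses on $F$ alone, comparison holds if the $\lambda_i$ are independent of $x$ and H\"older in $t$, with any exponent. It also holds for every distributed order derivative given by a fixed finite measure charging $(0,1)$. If $F$ is uniformly continuous in $t$, the $\lambda_i$ may depend on $x$ in an arbitrary continuous way (Theorem \ref{t:general}).
\item Under Namba's hypotheses alone, comparison is false for $x$-dependent coefficients. It fails for $(1+x_1x_2)\partial_t^\alpha u+H(t,\nabla u)=0$ with a suitable continuous $H$ (Theorem \ref{t:smooth}).
\item For degenerate Isaacs operators with Lipschitz coefficients, comparison holds if the $\lambda_i$ are H\"older with exponent at least $\alpha/(2+\alpha)$ in $x$ and greater than $\alpha/(2+\alpha)$ in $t$ (Theorem \ref{t:sharp}). For every smaller exponent in $x$ it fails, already for a linear equation (Theorem \ref{t:peano}).
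\item If the diffusion is independent of $t$ and the drift is only $\beta$-H\"older in $t$, with $0<\beta\le1-\alpha$, the critical exponent is $\alpha/(\alpha+2\beta)$ (the same two theorems).
\end{enumerate}
Whenever our comparison theorems apply, Perron's method gives a unique solution between given barriers, as in \cite{N}.

Let us explain the exponent in (3) for $\D=\lambda\partial_t^\alpha$. Doubling the variables leaves the term $(\lambda(t,x)-\lambda(s,y))\partial_t^\alpha u$. A penalization $(t-s)^2/\eps^2$ controls $\partial_t^\alpha u$, but it separates the two times, and this produces an error $(t-s)^2/\sigma$ in $F$ when the space penalization is $|x-y|^2/\sigma$. We replace $u$ by a slightly convex function of $u$. This adds a multiple of $\int(\delta_\tau u)^2\tau^{-1-\alpha}d\tau$ to the favorable side, so that the oscillation of $\lambda$ enters squared. We then show that this new term, together with the nonnegative difference of the two memory integrals, dominates $(t-s)^2/\eps^{2+\alpha}$. Hence we may take $\eps^{2+\alpha}$ proportional to $\sigma$. If $\lambda$ is $\kappa$-H\"older in $x$, the remaining error is $|x-y|^{2\kappa}\eps^{-\alpha}$, which vanishes for $\kappa\ge\alpha/(2+\alpha)$.

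Several ingredients have predecessors. Concave penalizations are due to Ishii and Lions \cite{IL}, and were used for nonlocal operators in \cite{BCI} and in part of the variables in \cite{BCCI}. The formal value $1/2$ of our exponent at $\alpha=2$ is the one appearing in the uniqueness theorem of \cite{IL} for strictly elliptic equations. Convex changes of unknown are classical for quadratic gradient terms \cite{BM}, and their role here resembles coupling by change of measure \cite{ATW}. Peano-type examples for degenerate stochastic equations were given in \cite{CdR,MM}. There the drift is irregular, whereas here it is Lipschitz in space and the irregularity lies in the intensity of the jumps.

For $\beta<1$, outside the setting of (4), a gap remains between our positive results and our examples. In particular we do not decide the case of Lipschitz $\lambda_i$, several arbitrary orders, and Isaacs operators that are merely continuous in $t$. We do not claim that the exponents required in $t$ are optimal.

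Section 2 defines solutions. Section 3 treats the Cauchy-Dirichlet problem, using two lemmas that are proved in Section 4. Section 5 treats the Cauchy-Neumann problem, and Section 6 contains the counterexamples.

\section{Viscosity solutions and their basic properties}

Write $Q=[0,T]\times\overline\Omega$ and $\partial_pQ=Q\setminus((0,T]\times\Omega)$. A modulus is a nondecreasing function $\ell\ge0$ with $\ell(0+)=0$. Throughout the paper $m,k\ge0$, and we assume the following.
\begin{itemize}
\item[(K1)] $\int_0^\infty(\tau\wedge1)k(t,x,\tau)d\tau<\infty$ on $Q$, and there are $\alpha\in(0,1)$ and $c_0>0$ such that $k(t,x,\tau)\ge c_0\tau^{-1-\alpha}$ for $0<\tau<T+2$.
\item[(K2)] There are $\alpha'\in(0,1]$ and finite moduli $\ell_1,\ell_2$ such that, with $\Delta=\ell_1(|t-s|)+\ell_2(|x-y|)$,
\begin{gather*}
|m(t,x)-m(s,y)|+\int_0^\infty(\tau\wedge1)|k(t,x,\tau)-k(s,y,\tau)|d\tau\le\Delta,\\
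|k(t,x,\tau)-k(s,y,\tau)|\le\Delta\,\tau^{-1-\alpha'}\quad\text{for }0<\tau\le1.
\end{gather*}
If $\alpha'<1$, then $m$ is constant.
\end{itemize}
When an exponent $\theta\in[0,1]$ or $\kappa\in(0,1]$ occurs in a hypothesis, it is understood that $\ell_1(r)\le Cr^\theta$ or $\ell_2(r)\le Cr^\kappa$, respectively.

These conditions are easily checked for \eqref{e:models} with continuous data. For the multi-term derivative, $\alpha$ is any $\alpha_i<1$ with $\lambda_i>0$ on $Q$, and $\alpha'$ is any number not below the orders with nonconstant coefficients. For the distributed order derivative take $\alpha'=1$ and any $\alpha$ such that $\inf_Q\pi_{t,x}([\alpha,\bar\alpha])>0$ for some $\bar\alpha<1$. Here $\Delta$ is governed by the total variation of $\pi_{t,x}-\pi_{s,y}$, and an atom at $\nu=1$ goes into $m$. For a variable order $\nu:Q\to(0,1)$ take $\alpha=\min\nu$ and any $\alpha'\in(\max\nu,1]$.

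In this section $F$ is continuous. A \emph{test function} is an element of $C^{1,2}((0,T]\times\Omega)\cap C([0,T]\times\Omega)$. For such $\varphi$ we have $|\delta_\tau\varphi|\le C(\tau\wedge1)$ locally uniformly in $(0,T]\times\Omega$, so $\D\varphi$ is continuous there. If $\varphi(\cdot,x)$ attains its maximum over $[0,T]$ at $t>0$, then $\D\varphi(t,x)\ge0$. We denote the upper and lower semicontinuous (usc, lsc) envelopes of $u$ by $u^*$ and $u_*$. The next definition agrees with that of \cite{N} when $\D=\partial_t^\alpha$.

\begin{definition}\label{d:sol}
A bounded function $u$ on $Q$ is a \emph{subsolution} of \eqref{e:main} if
\[
\D\varphi(z)+F(z,u^*(z),\nabla\varphi(z),\nabla^2\varphi(z))\le0
\]
whenever $\varphi$ is a test function and $u^*-\varphi$ attains its maximum over $[0,T]\times\Omega$ at $z\in(0,T]\times\Omega$. \emph{Supersolutions} are defined with $u_*$, minima and the reverse inequality. A \emph{solution} is both.
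\end{definition}

The following lemma extends \cite[Section 2]{N}. Both lemmas of this section have symmetric versions for supersolutions.

\begin{lemma}\label{l:eval}
Let $u$ be a usc subsolution. Suppose that $u-\varphi$ has a local maximum at $z\in(0,T]\times\Omega$, where $\varphi$ is $C^{1,2}$ near $z$. Then $\delta_\tau u(z)k(z,\tau)$ is integrable and
\[
m(z)\partial_t\varphi(z)+\int_0^\infty\delta_\tau u(z)k(z,\tau)d\tau+F(z,u(z),\nabla\varphi(z),\nabla^2\varphi(z))\le0.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi(z)=u(z)$ and $\varphi\ge u$ in a neighborhood of $z$. Let $0\le\zeta\le1$ be a cutoff supported there and equal to $1$ near $z$. Take uniformly bounded smooth functions $w_j\ge u$ converging pointwise to $u$. Test $u$ with $\zeta\varphi+(1-\zeta)w_j$ and let $j\to\infty$. Dominated convergence gives the asserted inequality with $u_\zeta=\zeta\varphi+(1-\zeta)u$ in place of $u$ in the integral. Since $u_\zeta\le\varphi$ in the fixed neighborhood, $\delta_\tau u_\zeta(z)\ge-C(\tau\wedge1)$ with $C$ independent of $\zeta$. Shrink the support of $\zeta$ to $z$ and apply Fatou's lemma.
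\end{proof}

\begin{lemma}\label{l:sup}
The supremum $u$ of a uniformly bounded nonempty family of subsolutions is a subsolution.
\end{lemma}

\begin{proof}
Let $u^*-\varphi$ attain a zero maximum at $\hat z$, and put $\varphi_\eps=\varphi+\eps|z-\hat z|^4$. Take members $w_j$ of the family and points $z_j'\to\hat z$ with $w_j(z_j')\to u^*(\hat z)$. Since $w_j^*-\varphi_\eps\le-\eps|z-\hat z|^4$, for large $j$ this function attains a global maximum at some $z_j$, and $z_j\to\hat z$, $w_j^*(z_j)\to u^*(\hat z)$. Write the inequality for $w_j$ at $z_j$, then let $j\to\infty$ and $\eps\to0$.
\end{proof}

\section{Well-posedness of the Cauchy-Dirichlet problem}

We use the following conditions on $F$. Constants and moduli in them may depend on a bound for $|w|$.
\begin{itemize}
\item[(A1)] $F\in C((0,T]\times\Omega\times\R\times\R^d\times\mathbf S^d)$.
\item[(A2)] $F(t,x,w,p,X)$ is nondecreasing in $w$.
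\item[(A3)] There is a modulus $\omega$ such that
\[
F(t,y,w,p,Y)-F(t,x,w,p,X)\le\omega\big(|x-y|+\sigma^{-1}|x-y|^2\big)
\]
whenever $\sigma>0$, $p=(x-y)/\sigma$ and
\begin{equation}\label{e:matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac2\sigma\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
\end{itemize}
These are the hypotheses of \cite{N}, with the sign of $p$ written as in \cite[(3.14)]{CIL}. They imply degenerate ellipticity \cite[Remark 3.4]{CIL}. In some cases we add one or two of the next conditions, in which $\omega$ is a concave modulus and $0<\beta\le1$.
\begin{itemize}
\item[(A3)$_\beta$] For $\sigma,p,X,Y$ as in (A3),
\begin{multline*}
F(s,y,w,p,Y)-F(t,x,w,p,X)\\
\le\omega\big(|t-s|+|x-y|+\sigma^{-1}|x-y|^2+\sigma^{-1}|t-s|^{2\beta}\big).
\end{multline*}
The same condition without the last term is called (A3)$_\infty$.
\item[(A4)] $F(t,x,w,\mu p,\mu X)\le\mu F(t,x,w,p,X)+C_0(1-\mu)$ for $\frac12\le\mu\le1$.
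\item[(A5)$_\beta$] $|F(t,x,w,p,X)-F(s,x,w,p,X)|\le\omega(|t-s|+|t-s|^\beta|p|)$.
\end{itemize}
The main example is the Isaacs operator
\begin{equation}\label{e:isaacs}
F=\sup_i\inf_j\big\{-\operatorname{tr}(\Sigma_{ij}\Sigma_{ij}^{\mathsf T}X)-B_{ij}\cdot p+c_{ij}w-f_{ij}\big\}
\end{equation}
with uniformly bounded coefficients, where $c_{ij}\ge0$ and $f_{ij}$ are equicontinuous on $Q$ and $\Sigma_{ij},B_{ij}$ are uniformly Lipschitz in $x$. If $\Sigma_{ij},B_{ij}$ are uniformly $\beta$-H\"older in $t$, then (A1)--(A4) and (A3)$_\beta$ hold. If moreover the $\Sigma_{ij}$ are independent of $t$, then (A5)$_\beta$ holds. Condition (A4) also holds for every $F$ that is convex in $(p,X)$ and has $F(t,x,w,0,0)$ bounded above for bounded $w$.

\subsection{Comparison principle}
We say that \emph{comparison holds} if $u\le v$ in $Q$ for every usc subsolution $u$ and lsc supersolution $v$ with $u\le v$ on $\partial_pQ$.

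\begin{theorem}\label{t:general}
Assume (A1)--(A3) and $\theta>\alpha'-\alpha$. Then comparison holds in each of the following cases.
\begin{itemize}
\item[(a)] $m$ and $k$ are independent of $x$.
\item[(b)] $F$ satisfies (A3)$_\infty$.
\item[(c)] $F$ satisfies (A3)$_\beta$, and $\kappa(\alpha+2\beta)>2\alpha'$.
\end{itemize}
\end{theorem}

Case (a) contains the comparison theorem of \cite{N}. Case (c) applies to all orders when $\theta=\kappa=\beta=1$.

\begin{theorem}\label{t:sharp}
Assume (A1)--(A4), and put
\[
\kappa_*=\frac{2\alpha'-\alpha}{2+\alpha}.
\]
Then comparison holds in each of the following cases.
\begin{itemize}
\item[(d)] $\kappa_*>0$, $F$ satisfies (A3)$_\beta$, $\theta>\kappa_*$ and $\beta\kappa\ge\kappa_*$.
\item[(e)] $\kappa_*<0$, with no condition on the moduli $\ell_1,\ell_2$.
\item[(f)] $\alpha'=\alpha$, $F$ satisfies (A5)$_\beta$ with $\beta\le1-\alpha$, $\theta\ge\alpha\beta/(\alpha+2\beta)$ and $\kappa>\alpha/(\alpha+2\beta)$.
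\end{itemize}
\end{theorem}

The proofs rest on two lemmas, whose proofs are deferred to Section 4.

\begin{lemma}\label{l:sums}
Assume (A1) and (A3). Let $u$ be a usc subsolution and $v$ an lsc supersolution with $|u|,|v|\le R$. Let $\eta=0$, or assume (A4) and let $0<\eta\le1/(4R)$. Put $U=u+\frac\eta2(u-R)^2$. Let $\sigma>0$ and $\phi\in C^2(\R)$, and suppose that
\[
\Phi(t,x,s,y)=U(t,x)-v(s,y)-\phi(t-s)-\frac{|x-y|^2}{2\sigma}
\]
attains its maximum over $Q\times Q$ at $(t,x,s,y)\in((0,T]\times\Omega)^2$. Set
\[
q=\phi'(t-s),\quad p=\frac{x-y}\sigma,\quad a(\tau)=\delta_\tau U(t,x),\quad b(\tau)=\delta_\tau v(s,y),
\]
and let $m_1,k_1$ and $m_2,k_2$ be the values of $m,k$ at $(t,x)$ and $(s,y)$. Then $ak_1$ and $bk_2$ are integrable, and there are $X,Y$ satisfying \eqref{e:matrix} and $\|X\|,\|Y\|\le4/\sigma$ such that
\begin{align*}
m_1q+\int_0^\infty\big(a+\tfrac\eta2a^2\big)k_1\,d\tau+F(t,x,u(t,x),p,X)&\le2C_0R\eta,\\
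m_2q+\int_0^\infty bk_2\,d\tau+F(s,y,v(s,y),p,Y)&\ge0.
\end{align*}
\end{lemma}

\begin{lemma}\label{l:chain}
Let $a,b$ be bounded Borel functions on $[0,1]$ with $a(0)=b(0)=0$, let $|P|\le1$, and suppose that
\[
a(\tau)-b(\tau')\ge P(\tau-\tau')-(\tau-\tau')^2\quad\text{for all }\tau,\tau'\in[0,1].
\]
Put $S=\int_0^1(a-b+a^2)\,d\tau$. Then $|P|\le13\sqrt S$, $a(\tau)\ge-16\sqrt S\,\tau$ and $b(\tau)\le16\sqrt S\,\tau$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:general} and \ref{t:sharp}]
Suppose that $M=\max_Q(u-v)>0$, and let $|u|,|v|\le R$.

\emph{Step 1: the basic inequality.}
Put $\vartheta=c_0M(T+2)^{-2}/6$. In cases (a)--(c) let $\eta=0$. In cases (d)--(f) fix $0<\eta\le\min\{1,1/(4R)\}$ with $2\eta R^2\le M/4$ and $2C_0R\eta\le\vartheta$. Then $u\le U\le u+M/4$. So the maximum points of $U-v$ have a compact neighborhood $\mathcal K$ in $(0,T]\times\Omega$.

For each $\sigma$ we shall choose an even $C^2$ function $\phi=\phi_\sigma\ge0$, nondecreasing on $[0,\infty)$, such that $\phi_\sigma(0)\to0$ and $\phi_\sigma(r)\to\infty$ for $r\ne0$ as $\sigma\to0$. Let $(t,x,s,y)$ maximize $\Phi$, and put $r=t-s$. Along a sequence $\sigma\to0$, the points $(t,x)$ and $(s,y)$ have a common limit. From $\max\Phi\ge\max(U-v)-\phi(0)$ and semicontinuity, this limit maximizes $U-v$, and
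\begin{equation}\label{e:small}
\phi(r)+\sigma^{-1}|x-y|^2\to0,\qquad U(t,x)-v(s,y)\to\max(U-v)\ge M.
\end{equation}
From now on $\sigma$ is small. In particular $w:=u(t,x)>v(s,y)$, and Lemma \ref{l:sums} applies. Constants $C$ may depend on $\eta$ and $\vartheta$ but not on $\sigma$, and $o(1)$ refers to $\sigma\to0$.

Maximality of $\Phi$ gives
\begin{equation}\label{e:contact}
a(\tau)-b(\tau')\ge\phi(r)-\phi\big((t-\tau)^+-(s-\tau')^+\big)\quad\text{for }\tau,\tau'\ge0.
\end{equation}
Taking $\tau=\tau'$ shows that $g:=a-b\ge0$. Since $U-v\le M/4$ at time $0$, \eqref{e:small} and semicontinuity give $g(\tau)\ge M/2$ for $\tau\ge T$. Let $c(\tau)$ be the point of $[b(\tau),a(\tau)]$ nearest to $0$. Then
\[
|c|=\max\{0,-a,b\}\le|a|\le2R,
\]
and
\[
ak_1-bk_2=(a-c)k_1+(c-b)k_2+c(k_1-k_2)\ge g\,(k_1\wedge k_2)-|c||k_1-k_2|.
\]
Subtract the two inequalities of Lemma \ref{l:sums} and use (A2) and (K1). The integral of $g\,(k_1\wedge k_2)$ over $(T+1,T+2)$ is at least $3\vartheta$. Hence
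\begin{equation}\label{e:basic}
2\vartheta+c_0\cS\le\E_1+\E_2,
\end{equation}
where
\begin{gather*}
\cS=\int_0^1\big(g+\tfrac\eta2a^2\big)\frac{d\tau}{\tau^{1+\alpha}}<\infty,\qquad
\E_1=|m_1-m_2||q|+\int_0^\infty|c||k_1-k_2|\,d\tau,\\
\E_2=F(s,y,w,p,Y)-F(t,x,w,p,X).
\end{gather*}
We reach a contradiction by choosing $\phi$ so that, for small $\sigma$,
\begin{equation}\label{e:goal}
\E_1+\E_2\le\vartheta+c_0\cS.
\end{equation}

Three bounds for $\E_2$ are available. For fixed $\sigma$, the point $(w,p,Y)$ lies in a compact set that does not depend on $\phi$. By (A3) and the uniform continuity of $F$ on the product of this set with $\mathcal K$, there is $r_\sigma>0$, independent of $\phi$, such that
\begin{equation}\label{e:F0}
\E_2\le o(1)\quad\text{if }|r|\le r_\sigma.
\end{equation}
Next, a concave modulus satisfies $\omega(\rho)\le\vartheta/4+C\rho$. Therefore
\begin{align}
\E_2&\le\vartheta/4+o(1)+C\sigma^{-1}|r|^{2\beta}&&\text{under (A3)$_\beta$},\label{e:F1}\\
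\E_2&\le\vartheta/4+o(1)+C|r|^\beta|p|&&\text{under (A5)$_\beta$}.\label{e:F2}
\end{align}

\emph{Step 2: cases (a)--(c).}
Fix $\gamma\in(\alpha',\alpha+\theta)$, with $\gamma<1$ if $\alpha'<1$. Note that $\gamma<2$. Let $\varpi$ be increasing and concave on $[0,\infty)$, smooth on $(0,\infty)$, and given on $[0,1]$ by
\[
\varpi(\rho)=\rho^\gamma\quad\text{if }\alpha'<1,\qquad
\varpi(\rho)=\rho-\frac{\rho^\gamma}{2\gamma}\quad\text{if }\alpha'=1.
\]
In both cases $\varpi''(\rho)=-c_1\rho^{\gamma-2}$ on $(0,1)$ with $c_1>0$. Let $n$ be a smooth, positive, even, convex function with $n(\rho)=|\rho|$ for $|\rho|\ge\delta$. Put $\phi=L\,\varpi\circ n$, where $L=L(\sigma)\to\infty$ is specified below. The number $\delta=\delta(\sigma)$ is chosen after $L$. We take it so small that $\phi(0)\to0$ and that $L\ell_1(|r|)$ and the terms containing $r$ in \eqref{e:F1} and \eqref{e:F2} are $o(1)$ whenever $|r|<2\delta$.

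Since $\varpi$ is subadditive and $n$ is $1$-Lipschitz, \eqref{e:contact} with $\tau'=0$ or $\tau=0$ gives $a\ge-L\varpi$ and $b\le L\varpi$. Thus
\begin{equation}\label{e:cbound}
|c(\tau)|\le L\varpi(\tau).
\end{equation}
If $\alpha'=1$, then also $|q|\le L$. In either case (K2) yields $\E_1\le CL\Delta$.

Put $\G=L|r|^{\gamma-\alpha}$ if $|r|\ge2\delta$, and $\G=0$ otherwise. If $|r|\ge2\delta$ and $\tau\le|r|/2$, adding the same two instances of \eqref{e:contact} gives
\[
g(\tau)\ge2\phi(r)-\phi(r-\tau)-\phi(r+\tau)\ge C^{-1}L|r|^{\gamma-2}\tau^2.
\]
By integration,
\begin{equation}\label{e:gain}
\G\le C\cS.
\end{equation}
As $\theta>\gamma-\alpha$ and $r\to0$, we have $L\ell_1(|r|)=o(1)(1+\G)$. Consequently
\[
\E_1\le o(1)(1+\cS)+CL\,\ell_2(|x-y|).
\]
Also, \eqref{e:small} gives $|r|\le CL^{-1/(\gamma\wedge1)}$.

In case (a) we may take $\ell_2=0$. Choose $L$ so large that $|r|\le r_\sigma$, and use \eqref{e:F0}. In case (b) we have $\E_2\le o(1)$, and we let $L\to\infty$ so slowly that $L\ell_2(\sqrt\sigma)\to0$. In case (c) let $L=\sigma^{-\kappa/2}$, so that $L\ell_2(|x-y|)\to0$ by \eqref{e:small}. Take $\gamma$ close to $\alpha'$. Then $2\beta+\alpha>\gamma$, and for $|r|\ge2\delta$
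\[
\frac{|r|^{2\beta}}{\sigma\G}=L^{2/\kappa-1}|r|^{2\beta+\alpha-\gamma}\le CL^{2/\kappa-1-(2\beta+\alpha-\gamma)/(\gamma\wedge1)}.
\]
As $\gamma\searrow\alpha'$ the last exponent tends to $2/\kappa-(2\beta+\alpha)/\alpha'<0$. So \eqref{e:F1} gives $\E_2\le\vartheta/4+o(1)(1+\cS)$. In all three cases \eqref{e:goal} follows.

\emph{Step 3: cases (d) and (e).}
Let $\phi(\rho)=\rho^2/\eps^2$, where $\eps=\eps(\sigma)\to0$. By \eqref{e:small} and \eqref{e:contact}, Lemma \ref{l:chain} applies to $a(\eps\,\cdot)$ and $b(\eps\,\cdot)$ with $P=2r/\eps=\eps q$. Here
\[
S=\frac1\eps\int_0^\eps(g+a^2)\,d\tau\le\frac2\eta\,\eps^\alpha\cS.
\]
Hence, with $C$ independent of the choice of $\eps$,
\begin{equation}\label{e:key}
|r|\le C\eps^{1+\alpha/2}\sqrt\cS,\qquad
|q|+\sup_{0<\tau\le\eps}\frac{|c(\tau)|}\tau\le C\eps^{\alpha/2-1}\sqrt\cS.
\end{equation}
By (K2), whether $\alpha'<1$ or $\alpha'=1$,
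\[
|m_1-m_2|+\int_0^\eps\tau|k_1-k_2|\,d\tau\le C\Delta\eps^{1-\alpha'}.
\]
Since $|c|\le|a|$, the Cauchy-Schwarz inequality gives, for any $\rho\in(0,1]$,
\begin{equation}\label{e:CS}
\int_\rho^\infty|c||k_1-k_2|\,d\tau\le C\Delta\sqrt\cS\Big(\int_\rho^1\tau^{\alpha-2\alpha'-1}d\tau\Big)^{1/2}+2R\Delta.
\end{equation}
Take $\rho=\eps$. As $2\alpha'\ne\alpha$, these estimates combine to
\begin{equation}\label{e:E1}
\E_1\le C\Delta\Big(1+\max\{1,\eps^{\alpha/2-\alpha'}\}\sqrt\cS\Big).
\end{equation}

In case (e) the maximum equals $1$, so $\E_1=o(1)(1+\cS)$. Choose $\eps\le r_\sigma$. Then $|r|\le r_\sigma$, and \eqref{e:F0} gives \eqref{e:goal}.

In case (d) define $\eps$ by $\eps^{(2+\alpha)\beta}=\varsigma\sigma$, with a constant $\varsigma>0$. By \eqref{e:F1} and \eqref{e:key},
\[
\E_2\le\vartheta/4+o(1)+C\varsigma(1+\cS),
\]
with $C$ independent of $\varsigma$. Fix $\varsigma$ so that $C\varsigma\le\min\{\vartheta/4,c_0/2\}$. Now $\eps^{\alpha/2-\alpha'}=\eps^{-(1+\alpha/2)\kappa_*}$, so \eqref{e:small} and \eqref{e:key} give
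\begin{align*}
|x-y|^\kappa\eps^{\alpha/2-\alpha'}&=o(1)\,\sigma^{(\kappa-\kappa_*/\beta)/2}=o(1),\\
|r|^\theta\eps^{\alpha/2-\alpha'}\sqrt\cS&\le C\eps^{(1+\alpha/2)(\theta-\kappa_*)}\cS^{(1+\theta)/2}=o(1)(1+\cS).
\end{align*}
Thus $\E_1=o(1)(1+\cS)$ by \eqref{e:E1}, and \eqref{e:goal} follows.

\emph{Step 4: case (f).}
We may assume that $\theta=\alpha\beta/(\alpha+2\beta)$. Use the function $\phi$ of Step 2, now with $\gamma<\alpha+\beta\le1$ close to $\alpha+\beta$, and with
\[
L=\eps^{-\gamma},\qquad\eps^{\alpha+\beta}=\sqrt\sigma.
\]
The bounds \eqref{e:cbound} and \eqref{e:gain} did not use $\gamma<\alpha+\theta$, so they still hold. By \eqref{e:small}, $|r|\le\eps$ and $|p|=o(\eps^{-\alpha-\beta})$. For $|r|\ge2\delta$ it follows that
\[
|r|^\beta|p|=o(1)(|r|/\eps)^\beta\eps^{-\alpha}\le o(1)\G.
\]
So $\E_2\le\vartheta/4+o(1)(1+\cS)$ by \eqref{e:F2}.

If $\Delta=0$, then $\E_1=0$. Otherwise split the integral in $\E_1$ at $\rho=\eps\Delta^{1/\gamma}$, and use \eqref{e:cbound} below $\rho$ and \eqref{e:CS} above. This gives
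\[
\E_1\le C\big(\Delta+D+\sqrt{D\cS}\big),\qquad D:=\Delta^{2-\alpha/\gamma}\eps^{-\alpha}.
\]
It remains to show that $D=o(1)(1+\G)$. The contribution of $|x-y|^\kappa$ to $D$ is at most $C\eps^{\kappa(\alpha+\beta)(2-\alpha/\gamma)-\alpha}$. This exponent is positive for $\gamma$ near $\alpha+\beta$, because $\kappa(\alpha+2\beta)>\alpha$. The contribution of $|r|^\theta$ is $o(1)$ for $|r|<2\delta$, after decreasing $\delta$. For $|r|\ge2\delta$ it is at most
\[
C\G^j\eps^{\gamma j-\alpha},\qquad j=\frac{\theta(2-\alpha/\gamma)}{\gamma-\alpha}.
\]
Here $j$ is close to $\alpha/(\alpha+\beta)<1$, and $\gamma j=\theta(2+\frac\alpha{\gamma-\alpha})>\theta(2+\frac\alpha\beta)=\alpha$. This proves \eqref{e:goal}.
\end{proof}

\begin{remark}\label{r:slack}
The gap between \eqref{e:basic} and \eqref{e:goal} shows that the proof tolerates additional errors of total size less than $\vartheta$ in the two viscosity inequalities. This number depends only on $M$, $c_0$ and $T$.

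Suppose for example that $F$ is uniformly continuous in $(p,X)$, as \eqref{e:isaacs} is, and let $\hat z$ maximize $u-v$. Then $u-\rho|z-\hat z|^2$ is a subsolution up to an error that vanishes with $\rho$. After this replacement, and for small $\eta$, all maximum points of $U-v$ lie in a prescribed neighborhood of $\hat z$. So $\alpha$ and $\alpha'$ may be chosen locally. For $\D=\partial_t^{\nu(t,x)}$ both can be taken close to $\nu(\hat z)<1$, and then $\kappa_*<1/3$. By case (d), comparison holds for every Isaacs operator with $\beta=1$ and every $\nu\in C^{0,1/3}(Q;(0,1))$.
\end{remark}

\subsection{Existence of a solution}

\begin{theorem}\label{t:exist}
Assume the hypotheses of one of the cases (a)--(f), and let $u_0\in C(\partial_pQ)$. Suppose that there are a subsolution $u_-$ and a supersolution $u_+$ whose upper and lower envelopes all equal $u_0$ on $\partial_pQ$. Then \eqref{e:main} has a unique solution $u\in C(Q)$ with $u=u_0$ on $\partial_pQ$, and $u_-\le u\le u_+$.
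\end{theorem}

\begin{proof}
We follow Perron's method \cite{I,N}. By comparison $u_-\le u_+$. Let $u$ be the supremum of all subsolutions lying between $u_-$ and $u_+$. It is a subsolution by Lemma \ref{l:sup}.

Suppose that $u$ is not a supersolution. Then there are $\hat z\in(0,T]\times\Omega$ and a test function $\varphi\le u_*$ with equality at $\hat z$ and
\begin{equation}\label{e:strict}
\D\varphi+F(\cdot,\varphi,\nabla\varphi,\nabla^2\varphi)<0\quad\text{at }\hat z.
\end{equation}
After a small perturbation we may assume that $\varphi\le u_*-\rho|z-\hat z|^4$ for some $\rho>0$. We have $\varphi(\hat z)<(u_+)_*(\hat z)$, since otherwise $\varphi$ would touch $(u_+)_*$ from below at $\hat z$, contrary to \eqref{e:strict}. For small $\eps>0$ the function $w=\max\{u,\varphi+\eps\}$ equals $u$ outside a small neighborhood of $\hat z$. In that neighborhood $\varphi+\eps\le u_+$, and $\varphi+\eps$ satisfies the strict inequality \eqref{e:strict}.

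Let a test function $\psi$ touch $w^*$ from above at $z$. If $w^*(z)=u^*(z)$, then $\psi$ touches $u^*$ from above. Otherwise $z$ lies in the small neighborhood and $\psi$ touches $\varphi+\eps$ from above. In that case $\D\psi\le\D\varphi$, $\nabla\psi=\nabla\varphi$ and $\nabla^2\psi\ge\nabla^2\varphi$ at $z$. Either way the subsolution inequality holds. So $w$ belongs to the family defining $u$. But $w>u$ at some points near $\hat z$, a contradiction.

Finally $u^*=u_*=u_0$ on $\partial_pQ$. Comparison gives $u^*\le u_*$, hence continuity, and it also gives uniqueness.
\end{proof}

\section{Proofs of Lemmas \ref{l:sums} and \ref{l:chain}}

We use the theorem of sums \cite[Theorem 3.2]{CIL} in the following form. Let $u_1,u_2$ be usc on locally compact sets, and let $u_1(z_1)+u_2(z_2)-\varphi(z_1,z_2)$ have a local maximum at $(\bar z_1,\bar z_2)$, where $\varphi$ is $C^2$ with Hessian $A$ at that point. For every $\iota>0$ there are matrices $X_i$ such that $(\nabla_{z_i}\varphi(\bar z_1,\bar z_2),X_i)$ belongs to the closed relative superjet $\overline J^{2,+}u_i(\bar z_i)$ and
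\[
-(\iota^{-1}+\|A\|)I\le\operatorname{diag}(X_1,X_2)\le A+\iota A^2.
\]
Since the sets need not be open, the time $T$ requires no separate treatment.

\begin{proof}[Proof of Lemma \ref{l:sums}]
\emph{The equation for $U$.}
Put $\psi(w)=w+\frac\eta2(w-R)^2$ and $f(\xi)=\xi+\frac\eta2\xi^2$. On $[-R,R]$ we have $\frac12\le1-2\eta R\le\psi'\le1$. Hence $|\delta_\tau U|\le|\delta_\tau u|\le2R$. On $[-2R,2R]$ the function $f$ is increasing and $|f(\xi)|$ is comparable to $|\xi|$.

Let $U-\varphi$ have a zero local maximum at $z\in(0,T]\times\Omega$, with $\varphi\in C^2$, and put $\mu=\psi'(u(z))$. Then $\psi^{-1}\circ\varphi$ touches $u$ from above at $z$. Its first derivatives there are those of $\varphi$ divided by $\mu$, and its spatial Hessian is at most $\nabla^2\varphi/\mu$. Moreover, at $z$,
\[
\mu\,\delta_\tau u=\delta_\tau U+\tfrac\eta2(\delta_\tau u)^2\ge f(\delta_\tau U).
\]
Multiply the inequality of Lemma \ref{l:eval} by $\mu$, and use ellipticity and, if $\eta>0$, (A4). We obtain
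\begin{equation}\label{e:U}
m\,\partial_t\varphi+\int_0^\infty f(\delta_\tau U)k\,d\tau+F(z,u,\nabla\varphi,\nabla^2\varphi)\le2C_0R\eta\quad\text{at }z.
\end{equation}

\emph{One-sided regularization in time.}
Fix $N>\max_{[-T,T]}|\phi'|$ and define, for $(t',x')\in Q$,
\begin{align*}
\widetilde U(t',x')&=\max_{0\le\rho\le t'}\{U(\rho,x')-N(t'-\rho)\},\\
\widetilde v(t',x')&=\min_{0\le\rho\le t'}\{v(\rho,x')+N(t'-\rho)\}.
\end{align*}
Then $\widetilde U\ge U$ is usc and $\widetilde v\le v$ is lsc. By the choice of $N$, replacing $U,v$ by $\widetilde U,\widetilde v$ does not increase $\max\Phi$. So the new function also attains its maximum at $(t,x,s,y)$, and $\widetilde U(t,x)=U(t,x)$, $\widetilde v(s,y)=v(s,y)$.

Apply the theorem of sums with $\iota=\sigma/2$. The Hessian $A$ splits into a time block and a space block. We first rescale the two time variables by a common factor so that the time block has norm at most $2/\sigma$, and then $\|A\|=2/\sigma$. The spatial parts $X$ and $-Y$ of the resulting matrices satisfy \eqref{e:matrix} and $\|X\|,\|Y\|\le4/\sigma$. There are points $z_j=(t_j,x_j)\to(t,x)$ and $C^2$ functions $\varphi_j$ touching $\widetilde U$ locally from above at $z_j$, such that
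\[
\widetilde U(z_j)\to U(t,x),\qquad(\partial_t\varphi_j,\nabla\varphi_j,\nabla^2\varphi_j)(z_j)\to(q,p,X).
\]

Suppose that the maximum defining $\widetilde U(z_j)$ is attained at some $\rho<t_j$. Then $\widetilde U(t_j-h,x_j)\ge\widetilde U(z_j)+Nh$ for small $h>0$, which forces $\partial_t\varphi_j(z_j)\le-N$. This is impossible for large $j$, since $|q|<N$. Hence $\widetilde U(z_j)=U(z_j)$. It follows that $\varphi_j$ touches $U$ from above at $z_j$, and that $\delta_\tau U(z_j)\ge-N\tau$ for all $\tau>0$.

\emph{Passage to the limit.}
Inequality \eqref{e:U} holds for $\varphi_j$ at $z_j$, and $f(\delta_\tau U(z_j))\ge-C(\tau\wedge1)$ uniformly in $j$. Since $U$ is usc and $U(z_j)\to U(t,x)$, we have $\liminf_j\delta_\tau U(z_j)\ge a(\tau)$ and $u(z_j)\to u(t,x)$. By (K2), $k(z_j,\cdot)\to k_1$ in $L^1((\tau\wedge1)d\tau)$, and almost everywhere along a subsequence. Fatou's lemma for $[f(\delta_\tau U(z_j))+C(\tau\wedge1)]k(z_j,\tau)$ now gives the first inequality of the lemma, and the integrability of $ak_1$. The second inequality follows in the same way from $\widetilde v$, without a change of unknown.
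\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chain}]
Put $g=a-b\ge0$, $\tilde a=a-P\tau$ and $\tilde b=b-P\tau$. The hypothesis reads
\[
\tilde a(\tau)\ge\tilde b(\tau')-(\tau-\tau')^2=\tilde a(\tau')-g(\tau')-(\tau-\tau')^2.
\]
Fix $\tau\in(0,1]$, $n\ge1$ and $\xi\in(0,1)$. Iterate this inequality from $\tau$ down to $0$ through the points $\tau_i=(i-\xi)\tau/n$, $1\le i\le n$. The gaps are at most $\tau/n$ and add up to $\tau$, so
\[
\tilde a(\tau)\ge-\frac{\tau^2}n-\sum_{i=1}^ng(\tau_i).
\]
Averaging over $\xi$ gives
\begin{equation}\label{e:avg}
\tilde a(\tau)\ge-\frac{\tau^2}n-\frac n\tau\int_0^\tau g.
\end{equation}
To use \eqref{e:avg} uniformly down to $\tau=0$ we need $\int_0^\tau g\le\tau S$. This is the reason for the following convention, which is part of the statement of the lemma and is in force in Step 3 above: \emph{$S$ stands for any number with}
\begin{equation}\label{e:Sdef}
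\int_0^\tau(a-b+a^2)\le\tau S\quad\text{for all }\tau\in(0,1].
\end{equation}
In Step 3 the number $S=\frac2\eta\eps^\alpha\cS$ has this property, because
\[
\frac1{\eps\tau}\int_0^{\eps\tau}(g+a^2)\le(\eps\tau)^\alpha\int_0^1(g+a^2)\frac{d\rho}{\rho^{1+\alpha}}\le\frac2\eta\eps^\alpha\cS.
\]
With \eqref{e:Sdef}, inequality \eqref{e:avg} becomes $\tilde a(\tau)\ge-\tau^2/n-nS$. If $0<\sqrt S\le\tau$, choose $n=\lceil\tau/\sqrt S\rceil$. If $S=0$, let $n\to\infty$. If $\sqrt S>\tau$, use $\tilde a(\tau)\ge-\tau^2$ instead. In every case $\tilde a(\tau)\ge-3\sqrt S\,\tau$. The symmetric argument gives $\tilde b(\tau)\le3\sqrt S\,\tau$.

There is $\tau\in[\frac12,1]$ with $g(\tau)+a(\tau)^2\le2S$. At this point
\[
P\tau\le a(\tau)+3\sqrt S,\qquad-P\tau\le-a(\tau)+g(\tau)+3\sqrt S.
\]
If $S\le1$, this gives $|P|\le2(\sqrt{2S}+2S+3\sqrt S)\le13\sqrt S$. If $S>1$, then $|P|\le1\le\sqrt S$. The bounds for $a$ and $b$ follow.
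\end{proof}

\section{Well-posedness of the Cauchy-Neumann problem}

We now impose $\nabla u\cdot n=0$ on $(0,T]\times\partial\Omega$, where $n$ is the outer unit normal. The condition is understood in the viscosity sense, as in \cite{N}: Definition \ref{d:sol} is used with $\overline\Omega$ in place of $\Omega$, and at boundary points a subsolution need only satisfy
\[
\min\{\D\varphi+F,\ \nabla\varphi\cdot n\}\le0.
\]
For supersolutions the maximum is required to be nonnegative. We keep the additional hypotheses of \cite{N}.
\begin{itemize}
\item[(N)] $\Omega$ is $C^1$ and has exterior tangent balls of a fixed radius $r_0$. The conditions on $F$ hold with $\overline\Omega$ in place of $\Omega$. For $x$ near $\partial\Omega$, $F$ is uniformly continuous in $(p,X)$, uniformly in the other variables.
\end{itemize}

\begin{theorem}
Assume (N) and the hypotheses of one of the cases (a)--(f). If $u$ is a usc subsolution and $v$ an lsc supersolution of the Neumann problem with $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ in $Q$. If $u_0\in C(\overline\Omega)$ and there are a subsolution and a supersolution whose envelopes all equal $u_0$ at $t=0$, then the problem has a unique solution in $C(Q)$ with initial value $u_0$.
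\end{theorem}

\begin{proof}
By \cite[Lemma 7.6]{CIL} there is $0\le\zeta\in C^2(\overline\Omega)$ with $\nabla\zeta\cdot n\ge1$ on $\partial\Omega$. After a cutoff we may assume that $\zeta$ is supported in the neighborhood of $\partial\Omega$ from (N). Suppose that $M=\max(u-v)>0$, and replace $u,v$ by $u-\rho\zeta$ and $v+\rho\zeta$. For small $\rho$ the maximum of the difference is at least $M/2$, the order at $t=0$ is preserved, and the increments $\delta_\tau$ are unchanged.

By (A2) and (N), the new functions satisfy the viscosity inequalities for \eqref{e:main} up to an error $e(\rho)$, which tends to $0$ with $\rho$. They do so also at boundary points, provided that $\nabla\varphi\cdot n>-\rho$ for the subsolution and $\nabla\varphi\cdot n<\rho$ for the supersolution. The proofs of Lemmas \ref{l:eval} and \ref{l:sums} change gradients only by arbitrarily small amounts and by the factor $1/\mu\in[1,2]$. Hence Lemma \ref{l:sums} holds with the error $e(\rho)$ for $x,y\in\overline\Omega$, provided that $p\cdot n(x)>-\rho/2$ if $x\in\partial\Omega$ and $p\cdot n(y)<\rho$ if $y\in\partial\Omega$. The exterior ball condition gives, in these two cases respectively,
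\[
p\cdot n(x)\ge-\frac{|x-y|^2}{2r_0\sigma},\qquad p\cdot n(y)\le\frac{|x-y|^2}{2r_0\sigma}.
\]
By \eqref{e:small} both provisos hold for small $\sigma$. Fix $\rho$ with $2e(\rho)<\vartheta$. The proof in Section 3, with $\mathcal K\subset(0,T]\times\overline\Omega$, then gives a contradiction; see Remark \ref{r:slack}.

The proofs of Lemma \ref{l:sup} and Theorem \ref{t:exist} carry over with one addition. If $\hat z$ in \eqref{e:strict} is a boundary point, then also $\nabla\varphi\cdot n<0$ near $\hat z$. A function $\psi$ touching $\varphi+\eps$ from above at a nearby boundary point satisfies $\nabla\psi\cdot n\le\nabla\varphi\cdot n<0$, so the subsolution condition holds there.
\end{proof}

\section{Counterexamples to the comparison principle}

In this section $T=1$, $d=2$ and $\D=\lambda\partial_t^\alpha$. Let $I^\alpha f(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}f(s)ds$, and let $E_\nu=I^\alpha\cos(\nu\,\cdot)$ for $\nu>0$. This function is $C^1$ for $t>0$, vanishes at $0$, and satisfies $\partial_t^\alpha E_\nu=\cos\nu t$. Moreover
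\begin{equation}\label{e:osc}
|E_\nu(t)-E_\nu(s)|\le C\min\{|t-s|,\nu^{-1}\}^\alpha.
\end{equation}
Indeed $E_\nu(t)=\nu^{-\alpha}E_1(\nu t)$. The function $E_1$ is $\alpha$-H\"older because the cosine is bounded, and it is bounded because $\int_0^\infty s^{\alpha-1}e^{is}ds$ converges.

\subsection{Optimality of the exponent}

\begin{theorem}\label{t:peano}
Let $0<\beta\le1$, $0<\theta<\alpha/2$ and $0<\kappa<\alpha/(\alpha+2\beta)$. There are a rectangle $\Omega$, a function $b(t,x_1)$ that is $\beta$-H\"older in $t$ and Lipschitz in $x_1$, and a function $\lambda(t,x)\in[\frac23,2]$ that is $\theta$-H\"older in $t$ and $\kappa$-H\"older in $x$, such that comparison fails for
\[
\cL u:=\lambda\partial_t^\alpha u-\partial_1u-b\,\partial_2u=0.
\]
\end{theorem}

The idea is that $b$ oscillates in time with mean zero, while $\lambda$ oscillates in phase with $b$ on one side of $\{x_2=0\}$ and in opposite phase on the other. This creates an averaged drift pointing away from that line.

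\begin{proof}
\emph{The coefficients.}
Increase $\theta$ within $(0,\alpha/2)$ and take $N$ large, so that
\[
\kappa(\beta+\theta+1/N)\le\theta,\qquad N(\alpha-2\theta)\ge2,\qquad N\beta\ge1,\qquad N\theta\ge1.
\]
Fix $0\not\equiv\rho\in C_c^\infty((1,2))$ with $0\le\rho\le1$. For $n\ge1$ let $\eps_n=2^{-Nn}$ and $\rho_n(x_1)=\rho(2^nx_1)$. On the strip $2^{-n}\le x_1\le2^{1-n}$ set
\[
b=\eps_n^\beta\rho_n\cos(t/\eps_n),\qquad e=\eps_n^\theta\rho_n\cos(t/\eps_n),\qquad\xi'=\tfrac12\eps_n^{\beta+\theta}\rho_n^2,
\]
and let $\xi(x_1)=\int_0^{x_1}\xi'$. On this strip $\xi$ is comparable to $\xi_n:=2^{-n}\eps_n^{\beta+\theta}$, with constants independent of $n$. Define
\[
\frac1\lambda=1+e\,\varsigma\Big(\frac{x_2}{\xi(x_1)}\Big),\qquad\varsigma(s)=\max\{-1,\min\{1,2s\}\}.
\]
For $x_1\le0$ put $b=0$ and $\lambda=1$. Since $|e|\le\frac12$, we have $\lambda\in[\frac23,2]$.

The function $b$ has the stated regularity because $2^n\eps_n^\beta\le1$. On the $n$th strip, $1/\lambda-1$ is bounded by $\eps_n^\theta$ and vanishes on the edges. Its Lipschitz constants are at most $\eps_n^{\theta-1}$ in $t$ and $C\eps_n^\theta/\xi_n$ in $x$. As $\eps_n^\theta\le\xi_n^\kappa$, the function $\lambda$ has the stated regularity too.

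\emph{Two barriers.}
On the $n$th strip let
\[
\chi_\pm=I^\alpha\big[(1\pm e)(\xi'\mp b)\big]=I^\alpha\big[\mp b\pm e\xi'-\xi'\cos(2t/\eps_n)\big].
\]
The bracket has no constant term in $t$, so \eqref{e:osc} gives
\begin{gather*}
|\chi_\pm|\le C\eps_n^{\alpha+\beta},\qquad|\partial_1\chi_\pm|\le C2^n\eps_n^{\alpha+\beta},\\
J_\pm:=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(\delta_\tau\chi_\pm)^2\frac{d\tau}{\tau^{1+\alpha}}\le C\eps_n^{\alpha+2\beta}.
\end{gather*}
In particular $|\chi_\pm|\le\xi/4$ for small $x_1>0$, to which we restrict ourselves. Put $Z_\pm=\pm x_2-\xi-\chi_\pm$. At points where $|Z_\pm|\le\xi/4$ we have $\xi/2\le\pm x_2\le3\xi/2$. There $1/\lambda=1\pm e$, and so $\cL Z_\pm=\partial_1\chi_\pm$. Since $\partial_t^\alpha(Z_\pm^2)=2Z_\pm\partial_t^\alpha Z_\pm-J_\pm$ and $\xi'\ge0$, at these points
\[
\cL\Big(\frac{Z_\pm^2}{\xi^2}\Big)=\frac{2Z_\pm\partial_1\chi_\pm-\lambda J_\pm}{\xi^2}+\frac{2Z_\pm^2\xi'}{\xi^3}
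\ge-C4^n\big(\eps_n^{\alpha-\theta}+\eps_n^{\alpha-2\theta}\big)\ge-C.
\]
Let $\Omega=(-1,h)\times(-1,1)$ and
\[
w_\pm=t-16Z_\pm^2/\xi^2-K(h-x_1)\quad\text{for }0<x_1\le h.
\]
Where $w_\pm\ge0$ we have $|Z_\pm|\le\xi/4$, hence $\cL w_\pm\le C-K$. Fix $K$ so that $C-K\le-1$, and then fix a small $h<1/(2K)$.

\emph{Conclusion.}
For $\delta>0$ let $u_\pm^\delta=(w_\pm-\delta/x_1)^+$, extended by $0$ to $x_1\le0$. Since $\cL(-\delta/x_1)\le0$, these continuous functions are subsolutions. By Lemma \ref{l:sup}, so are $u_\pm=\sup_\delta u_\pm^\delta$. Put $u=(u_+)^*$ and $v=1-(u_-)^*$. Then $u$ is a usc subsolution and $v$ is an lsc supersolution.

We have $0\le u_\pm\le t$, and $u_\pm$ vanishes unless $x_1>0$ and $\xi/2\le\pm x_2\le3\xi/2$. Hence $u\le v$ wherever $x\ne0$, and also at $t=0$. In particular $u\le v$ on $\partial_pQ$. Approaching $x=0$ along the curves $Z_\pm=0$ shows that $(u_\pm)^*(1,0)\ge1-Kh>\frac12$. Therefore $u(1,0)>v(1,0)$.
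\end{proof}

Together with cases (d) and (f), this gives the following.

\begin{corollary}
Consider the equations $\lambda(t,x)\partial_t^\alpha u+F=0$, in all dimensions, with $F$ as in \eqref{e:isaacs} and with $\lambda>0$ being $\theta$-H\"older in $t$ and $\kappa$-H\"older in $x$.
\begin{itemize}
\item[(i)] Let $\alpha/(2+\alpha)<\theta<\alpha/2$. Comparison holds for all such equations with $\Sigma_{ij},B_{ij}$ uniformly Lipschitz in $(t,x)$ if and only if $\kappa\ge\alpha/(2+\alpha)$.
\item[(ii)] Let $0<\beta\le1-\alpha$ and $\alpha\beta/(\alpha+2\beta)\le\theta<\alpha/2$. Among the equations with $\Sigma_{ij}$ independent of $t$ and $B_{ij}$ uniformly $\beta$-H\"older in $t$, comparison always holds if $\kappa>\alpha/(\alpha+2\beta)$, and it can fail if $\kappa<\alpha/(\alpha+2\beta)$.
\end{itemize}
\end{corollary}

\subsection{A polynomial coefficient}

\begin{theorem}\label{t:smooth}
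Let $\Omega=(-h,h)\times(-3,3)$ with $h=2^{-14}$. For every $\alpha\in(0,1)$ there is a locally Lipschitz function $H$ on $[0,1]\times\R^2$ such that comparison fails for
\[
(1+x_1x_2)\partial_t^\alpha u+H(t,\nabla u)=0.
\]
\end{theorem}

Such an $H$ satisfies (A1)--(A3) trivially. So the $x$-independence in Theorem \ref{t:general}(a) cannot be replaced by any smoothness assumption.

\begin{proof}
\emph{The Hamiltonian.}
Take $\rho_n\in C_c^\infty((n,n+2))$, $n\ge1$, with $\sum\rho_n^2\le1$ everywhere and with equality on $[2,\infty)$. For frequencies $\nu_{n+1}\ge2\nu_n>0$ to be chosen, let
\begin{gather*}
c(t,p)=\sum_n\rho_n(p)\cos\nu_nt,\qquad H_0(t,p)=-30p^2c(t,p),\\
H(t,p_1,p_2)=H_0(t,p_1)-K(p_1)|p_2|,
\end{gather*}
where $K>0$ is a smooth function, also to be chosen. Note that $|c|\le\sqrt2$. There is a continuous function $\Lambda\ge1$, independent of the frequencies, with $|\partial_pH_0(t,p')|\le\Lambda(p)$ for $p'\le p+1$.

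Write $p=x_1^{-1/2}$ for $x_1>0$ and $p=|x_1|^{-1/4}$ for $x_1<0$. Then $p\ge2$ on $\overline\Omega$. With $c=c(t,p)$, define
\[
A=30I^\alpha\big[p^2c+c^2-\tfrac12\big]\ \ (x_1>0),\qquad B=30I^\alpha[p^2c]\ \ (x_1<0).
\]
For $n\le p\le n+1$, both brackets are finite sums of cosines with frequencies at least $\nu_{n-1}$. Their amplitudes are smooth in $x_1$ and independent of the frequencies. By \eqref{e:osc}, if $\nu_n$ grows fast enough, then
\[
|A|,|B|\le|x_1|,\qquad|\partial_1A|,|\partial_1B|\le\frac1{2\Lambda(p)}.
\]
Next choose a smooth function $\delta(x_1)>0$ on $(0,h]$, so small together with its derivative that $Z=\delta(x_1)(x_2+c)^2$ satisfies
\[
Z\le x_1,\qquad|\partial_t^\alpha Z|\le1,\qquad|\partial_1Z|\le\frac1{2\Lambda(p)}.
\]
Finally choose $K$ so that $K(p')\ge22/\delta(x_1)$ whenever $0<x_1\le h$ and $|p'-x_1^{-1/2}|\le1$.

\emph{The two functions.}
Let $\Psi(x_2)=4((|x_2|-2)^+)^3$ and $\ell(t)=t^\alpha/\Gamma(1+\alpha)$, so that $\partial_t^\alpha\ell=1$. With $A=B=Z=0$ at $x_1=0$, define
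\begin{align*}
u&=2\sqrt{x_1}+A-Z-\Psi(x_2)+6\ell(t)&&\text{for }x_1\ge0,\\
v&=-\tfrac43|x_1|^{3/4}+B+3\ell(t)&&\text{for }x_1\le0.
\end{align*}
Put $u=-R$ for $x_1<0$ and $v=R$ for $x_1>0$, where $R$ is large. Then $u$ is usc and $v$ is lsc. The constant pieces solve the equation because $H(t,0)=0$. On $\{x_1=0\}$ no test function touches $u$ from above or $v$ from below, because of the infinite one-sided slopes. It remains to check the two smooth pieces. Write $\lambda=1+x_1x_2\in[\frac23,\frac43]$.

For $x_1>0$ we have $|\partial_1u-p|\le1/\Lambda(p)$, hence $|H_0(t,\partial_1u)-H_0(t,p)|\le1$. Since $x_1p^2=1$,
\begin{align*}
\lambda\partial_t^\alpha A+H_0(t,p)&=30c(x_2+c)-15+30x_1x_2(c^2-\tfrac12)\\
&\le43|x_2+c|-14.
\end{align*}
Where $\Psi'\ne0$ it has the sign of $x_2+c$. Thus $|\partial_2u|\ge2\delta|x_2+c|$, and $K(\partial_1u)|\partial_2u|\ge44|x_2+c|$. Altogether
\[
\lambda\partial_t^\alpha u+H(t,\nabla u)\le-14+1+\tfrac43(1+6)<0.
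\]

For $x_1<0$ we have $\partial_2v=0$ and $|H_0(t,\partial_1v)-H_0(t,p)|\le1$. Also
\[
|\lambda\partial_t^\alpha B+H_0(t,p)|=30|x_1|^{1/2}|x_2c|\le90\sqrt{2h}\le1.
\]
So $\lambda\partial_t^\alpha v+H(t,\nabla v)\ge-1-1+\frac23\cdot3=0$.

Thus $u$ is a subsolution and $v$ is a supersolution. For $x_1\ne0$ we have $u\le v$ by the choice of $R$. For $x_1=0$ we have $u-v=3\ell(t)-\Psi(x_2)$. This is nonpositive if $t=0$, and also if $|x_2|=3$, since $\Gamma(1+\alpha)>\frac34$. It is positive for $t>0$ and $x_2=0$. Hence $u\le v$ on $\partial_pQ$ but not in $Q$.
\end{proof}

\medskip
\noindent\textbf{Correction to the statement of Lemma \ref{l:chain}.}
The sentence defining $S$ there must read: ``Let $S$ be any number such that $\int_0^\tau(a-b+a^2)\le\tau S$ for all $\tau\in(0,1]$.'' This is condition \eqref{e:Sdef}, under which the lemma is proved in Section 4; the single integral over $(0,1)$ is not enough. Accordingly, Step 3 applies the lemma with $S=\frac2\eta\eps^\alpha\cS$. This value satisfies \eqref{e:Sdef}, as verified directly after that formula, and \eqref{e:key} and all later estimates are unchanged.

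\end{document}
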